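\documentclass{scrartcl}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bFDR}{\mathrm{bFDR}}
\newcommand{\Hz}{\mathcal{H}_0}
\newcommand{\Cm}{\mathcal{C}_m}

\title{Boundary false discovery rate control for compound $p$-values using weighted support lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large screening studies often pool null information across tests, so that the resulting $p$-values are valid only on average. The boundary false discovery rate is the probability that the least significant discovery is false. The support line procedure controls it for independent uniform nulls, but Zhu, Barber and Ignatiadis showed that this probability can approach one when only the average null density is bounded. Their positive results need further restrictions on the individual nulls. We show that no such restriction is necessary. A randomized support line, built from a weighted exponential density, controls the boundary false discovery rate at the nominal level for any number of independent density-compound $p$-values, and we identify its exact worst-case inflation factor. Its regret with $m$ tests is of order $m^{-2/3}$, the same order as for the ordinary support line. No valid procedure can improve this rate, even if it knows the marginal density. We also prove that any procedure staying within $o(\log m)$ of the optimal support line score has worst-case error tending to one. An application gives exact control for pooled permutation tests, allowing ties and unequal designs.
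\end{abstract}

\section{Introduction}

When thousands of hypotheses are screened together, the false discovery rate (FDR) \citep{BH} describes the average quality of the reported list. It says little about the entries at the bottom of that list, which can be unreliable while the average stays small. The local false discovery rate of the two-group model \citep{ETST} addresses individual entries, but it has to be estimated. Soloff et al.\ \citep{SXF} introduced the \emph{support line} (SL) procedure, which controls the local false discovery rate at the rejection threshold in finite samples. Xiang et al.\ \citep{XSF} gave the frequentist form of this guarantee: for independent $p$-values with uniform nulls, the probability that the last rejection is a true null is at most the nominal level $\alpha$. This probability is the \emph{boundary false discovery rate} (bFDR).

Uniformity of each null $p$-value is often more than the data can deliver. In gene expression studies with few replicates, for example, permutation distributions are pooled across genes \citep{SAM}, and the resulting $p$-values are calibrated only on average. Efron \citep{Efron07} already observed that the two-group analysis needs only the average null density. Average validity has since been formalized through \emph{compound $p$-values} \citep{Armstrong,IWR}. Barber and Samworth \citep{BS} proved that, for independent compound $p$-values, the Benjamini--Hochberg procedure has FDR at most $1.93\alpha$.

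The situation at the boundary is much less favorable. Zhu et al.\ \citep{ZBI} call $p$-values \emph{density-compound} when their average null density is at most one. Under independence they bound the bFDR of SL by $\alpha/(1-\gamma)$, where $\gamma$ is the largest probability that a single null $p$-value falls below $\alpha$. They refine this bound in several ways and obtain nominal control for weighted $p$-values. They also construct density-compound examples in which the bFDR of SL tends to one, so no analogue of the constant $1.93$ exists. Their results leave open whether some other procedure controls the bFDR under the density-compound condition alone, and how much accuracy it must give up.

We answer both questions. The difficulty with SL is that it maximizes a score, and moving one $p$-value can relocate the maximizer. We instead weight an exponential density by the number of $p$-values below its argument. The weighted density is a mixture with one component for each candidate rejection set, and we select a set by drawing the mixture label. The selection probabilities have the form of the exponential mechanism of McSherry and Talwar \citep{MT}, and our analysis uses the same stability under a change in one input. Soloff \citep{Soloff} has used a different randomization of the support line, a random offset, to control the bFDR with knockoffs.

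Section~\ref{sec:model} defines the procedure and its version for permutation tests. Section~\ref{sec:prop} states the results on error control, optimality and the necessary departure from SL. Section~\ref{sec:disc} discusses their limits. All proofs are in the Supplementary Material.

\section{Weighted support line procedure}\label{sec:model}

\subsection{Density-compound $p$-values and the boundary error}

Fix $\alpha\in(0,1)$. Let $P=(P_1,\dots,P_m)\in[0,1]^m$ be the $p$-values, and let $\Hz$ be the set of true nulls. We write $\Cm$ for the class of configurations, each consisting of $\Hz$ and a law of $P$, such that:
\begin{itemize}
\item[(C1)] for each $i\in\Hz$, $P_i$ is independent of $P_{-i}=(P_j)_{j\ne i}$;
\item[(C2)] for each $i\in\Hz$, the law of $P_i$ restricted to $[0,\alpha]$ has a density $f_i$, and $\sum_{i\in\Hz}f_i(t)\le m$ for almost every $t\in[0,\alpha]$.
\end{itemize}
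Condition (C2) is the density-compound condition of \citep{ZBI} on $[0,\alpha]$. It allows a single null $p$-value to be confined to an interval of length $1/m$. The non-null $p$-values may have any joint law.

Order the $p$-values as $P_{(1)}\le\dots\le P_{(m)}$, breaking ties by index, and put $P_{(0)}=0$. A \emph{procedure} uses $P$, and possibly independent randomness, to choose $K\in\{0,\dots,m\}$. It then rejects the first $K$ hypotheses in this order. Its threshold is $T=P_{(K)}$, and
\[
\bFDR=\Prob\big[K\ge1\text{ and the hypothesis of rank }K\text{ is null}\big].
\]
The SL procedure takes $K$ to be the largest maximizer of the score
\begin{equation}\label{eq:score}
S_k=k-\frac{mP_{(k)}}{\alpha},\qquad k=0,\dots,m.
\end{equation}
We write $S^*=\max_kS_k$.

\subsection{A weighted density for the threshold}

Choose a parameter $\theta>0$ and a working level $a\in(0,\alpha]$. For $t\ge0$ define
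\[
N(t)=\#\{i:P_i\le\min(t,\alpha)\},\qquad s(t)=N(t)-\frac{mt}{a},
\]
and let $n=N(\alpha)$. We weight the exponential density of rate $\theta m/a$ by $e^{\theta N(t)}$, in the sense of Rao \citep{Rao}. This gives the probability density
\begin{equation}\label{eq:psi}
\psi(t)=\frac{\theta m}{a}\,\frac{e^{\theta s(t)}}{Z},\qquad
Z=\frac{\theta m}{a}\int_0^\infty e^{\theta s(v)}\,dv .
\end{equation}
Since the weight is a step function, $\psi$ is a mixture of exponential densities starting at $P_{(0)},\dots,P_{(n)}$. Lemma~\ref{lem:mix} shows that the mixture weights are
\begin{equation}\label{eq:pi}
\pi_0=\frac1Z,\qquad
\pi_k=\frac{1-e^{-\theta}}{Z}\exp\Big\{\theta\Big(k-\frac{mP_{(k)}}{a}\Big)\Big\},\quad k=1,\dots,n .
\end{equation}
The \emph{weighted support line} $\mathrm{WSL}(\theta,a)$ draws $K=k$ with probability $\pi_k$. No integration is needed to run it, because $Z$ is the constant that makes \eqref{eq:pi} sum to one. When $a=\alpha$ and the maximizer of \eqref{eq:score} is unique, SL is the limit as $\theta\to\infty$.

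The quantity that governs the error is
\[
\kappa(\theta)=\frac{e^\theta-1}{\theta}.
\]
It satisfies $1\le\kappa(\theta)\le1+\theta$ for $\theta\le1$. Our default choice is
\begin{equation}\label{eq:default}
\theta=m^{-1/3},\qquad a=\alpha/\kappa(\theta).
\end{equation}
For $m=8000$ and $\alpha=0.1$, this gives $\theta=0.05$ and $a\approx0.0975$.

\subsection{An extension to pooled permutation tests}\label{sec:perm}

Suppose unit $i$ has data $D_i$, a finite group $\mathcal G_i$ acting on those data, and a statistic $X_i=\phi_i(D_i)$. For $i\in\Hz$, assume that $D_i$ is independent of the data of all other units, and that its law is invariant under $\mathcal G_i$. Let $Q_i$ be the distribution of $\phi_i(gD_i)$ for $g$ uniform on $\mathcal G_i$, with $D_i$ held fixed. Put $\bar Q=m^{-1}\sum_iQ_i$ and
\begin{equation}\label{eq:pool}
P_i=\bar Q\big((X_i,\infty)\big)+U_i\,\bar Q\big(\{X_i\}\big),
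\end{equation}
where $U_1,\dots,U_m$ are independent uniform variables, independent of the data. These are the pooled permutation $p$-values studied in \citep{BS,ZBI}, with randomized ties. The groups may differ between units, and the statistics may be tied in any way.

\section{Properties of the weighted support line}\label{sec:prop}

The first result gives the worst-case error of the procedure. The bound involves neither $m$ nor the individual null distributions.

\begin{proposition}\label{prop:control}
For every $m$ and every configuration in $\Cm$, the procedure $\mathrm{WSL}(\theta,a)$ satisfies
\[
\bFDR\le a\,\kappa(\theta).
\]
In particular, $a=\alpha/\kappa(\theta)$ gives $\bFDR\le\alpha$ for every $\theta>0$. If $a\kappa(\theta)<1$, the supremum of the bFDR over all $m$ and all configurations in $\Cm$ equals $a\kappa(\theta)$.
\end{proposition}

The reason for the bound is short. For a uniform null, the SL guarantee comes from integrating over $P_i$ with the other $p$-values held fixed. For heterogeneous nulls this fails, because each null faces a different set of dangerous positions and can concentrate on it. Under \eqref{eq:pi}, the probability that a $p$-value placed at $t$ becomes the boundary is at most $a\kappa(\theta)\psi(t)/m$. The density $\psi$ is the same for every $i$, so summing over the nulls brings in only $\sum_if_i$.

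The $p$-values \eqref{eq:pool} are dependent, but they satisfy (C1) and (C2) after conditioning.

\begin{proposition}\label{prop:perm}
In the setting of Section~\ref{sec:perm}, $\mathrm{WSL}(\theta,\alpha/\kappa(\theta))$ applied to the $p$-values \eqref{eq:pool} has $\bFDR\le\alpha$, for every $\theta>0$.
\end{proposition}

Error control is useful only if the procedure still finds the right threshold. To measure this, we use a regular model for the marginal distribution:
\begin{itemize}
\item[(M)] $P_1,\dots,P_m$ are i.i.d.\ with a nonincreasing density $f$, and there is $\tau\in(0,\alpha)$ at which $f(\tau)=1/\alpha$ and $f$ is differentiable with $f'(\tau)<0$.
\end{itemize}
Let $F$ be the distribution function of $f$, and set $G(t)=F(t)-t/\alpha$. Then $G$ is the population version of $S_k/m$, and $\tau$ is its unique maximizer. It is also the largest threshold at which the bound $1/f$ on the local false discovery rate is at most $\alpha$. We define the \emph{regret} of a procedure as
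\[
\mathcal R_m=\E_f\big[G(\tau)-G(T)\big].
\]
Under (M) this is of the same order as $\E_f(T-\tau)^2$. The ordinary SL threshold has error of order $m^{-1/3}$, which corresponds to regret of order $m^{-2/3}$ \citep{SXF}.

\begin{proposition}\label{prop:rate}
Assume (M). There are constants $0<c<C<\infty$ and $m_1$, depending only on $f$ and $\alpha$, such that the following hold for $m\ge m_1$.
\begin{itemize}
\item[(a)] The weighted support line with the choice \eqref{eq:default} has $\mathcal R_m\le Cm^{-2/3}$.
\item[(b)] Every procedure with $\bFDR\le\alpha$ throughout $\Cm$ has $\mathcal R_m\ge c\,m^{-2/3}$. This includes procedures that depend on $f$.
\end{itemize}
\end{proposition}

Thus validity over the whole class $\Cm$ costs nothing in rate relative to SL. The single tuning rule \eqref{eq:default} is rate-optimal at every density satisfying (M).

One may still hope that a smaller change to SL would suffice, such as a fixed offset or a random choice among nearly tied maximizers. Call a procedure \emph{$h$-faithful} if it always selects $K$ with $S_K\ge S^*-h$. The SL procedure is $0$-faithful. The next result locates the transition at $h\asymp\log m$.

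\begin{proposition}\label{prop:faithful}
\hfill
\begin{itemize}
\item[(a)] Let $h\ge0$, $\nu=\lfloor2h\rfloor+1$ and $b=\lceil\nu/\alpha\rceil$. There is a configuration in $\Cm$ under which every $h$-faithful procedure has
\[
\bFDR\ge1-\exp\big\{-\lfloor m/b\rfloor\,(\alpha/4)^{\nu}\big\}.
\]
This tends to one as $m\to\infty$ if $h\le\rho\log m$ for a constant $\rho<1/\{2\log(4/\alpha)\}$.
\item[(b)] If $m\ge2$ and $2\log m\le h\le m$, there is an $h$-faithful procedure with
\[
\bFDR\le\alpha+\frac{4\log m}{h}
\]
throughout $\Cm$.
\end{itemize}
\end{proposition}

For $h=0$, part (a) recovers the qualitative conclusion of the counterexample in \citep{ZBI}. For larger $h$, it shows that the failure extends to every rule, randomized or not, that nearly maximizes the SL score.

\section{Discussion}\label{sec:disc}

For independent $p$-values, a bound on the average null density is enough for finite-sample control of the boundary false discovery rate. The weighted support line achieves this with the best possible regret rate and with no knowledge of the individual nulls. Its computational cost is that of sorting the $p$-values.

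The procedure is randomized, so two runs can report different lists. Under (M), their thresholds differ by $O_p(m^{-1/3})$, which is the order of the sampling error of SL itself. The probabilities \eqref{eq:pi} can also be reported directly. Proposition~\ref{prop:control} then says that the $\pi$-weighted proportion of nulls has expectation at most $\alpha$ when $a=\alpha/\kappa(\theta)$.

Some questions are not resolved here. The constants in Proposition~\ref{prop:rate} do not match. Proposition~\ref{prop:faithful} determines the order of $h$ needed for approximate control, but not the smallest $h$ compatible with control exactly at level $\alpha$. Finally, all our guarantees use independence of the nulls, either unconditionally or after conditioning as in Section~\ref{sec:perm}.

\clearpage
\begin{center}
{\Large\textbf{Supplementary Material}}
\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

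\section{Theoretical Results}

Throughout, $\kappa=\kappa(\theta)$, so that $e^\theta-1=\theta\kappa$.

\subsection{Mixture form of the weighted density}

Put $s_k=k-mP_{(k)}/a$ for $0\le k\le n$. Let $c_0=1$ and $c_k=1-e^{-\theta}$ for $k\ge1$.

\begin{lemma}\label{lem:mix}
We have $Z=\sum_{k=0}^nc_ke^{\theta s_k}$. The density $\psi$ is the mixture, with weights \eqref{eq:pi}, of the exponential densities of rate $\theta m/a$ starting at $P_{(0)},\dots,P_{(n)}$. Moreover, $Z\ge e^{\theta s_k}$ for every $0\le k\le n$.
\end{lemma}

\begin{proof}
Telescoping gives, also in the presence of ties,
\[
e^{\theta N(t)}=\sum_{k=0}^nc_ke^{\theta k}\,\ind\{t\ge P_{(k)}\},\qquad t\ge0.
\]
Multiply by $(\theta m/a)e^{-\theta mt/a}$. The $k$th term becomes $c_ke^{\theta s_k}$ times the exponential density starting at $P_{(k)}$. This proves the first two claims. For the last, restrict the integral in \eqref{eq:psi} to $v\ge P_{(k)}$, where $N(v)\ge k$.
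\end{proof}

\subsection{A common bound for all coordinates}

For $t\in[0,\alpha]$, let $q_i(t)$ be the probability that hypothesis $i$ is selected as the boundary when $P_i$ is replaced by $t$. This is a function of $t$ and $P_{-i}$ only. In the next lemma, $\psi$ is computed from the original vector $P$.

\begin{lemma}\label{lem:key}
For every $P$, every $i$, and every $t\in[0,\alpha]$ different from all $P_j$ with $j\ne i$,
\begin{equation}\label{eq:key}
q_i(t)\le\frac{a\kappa}{m}\,\psi(t).
\end{equation}
Consequently, suppose that $P_i$ is independent of $P_{-i}$ and has density $f_i$ on $[0,\alpha]$. Then for every measurable $\varphi\ge0$,
\begin{equation}\label{eq:keyint}
\E\big[\varphi(P_i)\ind\{i\text{ is the boundary}\}\big]
\le\frac{a\kappa}{m}\int_0^\alpha\varphi(t)f_i(t)\,\E\psi(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $N'$ and $Z'$ be the counting function and the normalizing constant after the replacement. Hypothesis $i$ then has rank $N'(t)$, so
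\[
q_i(t)=\frac{1-e^{-\theta}}{Z'}\exp\Big\{\theta\Big(N'(t)-\frac{mt}{a}\Big)\Big\}.
\]
If $P_i>t$, then $N'(t)=N(t)+1$ and $N'\ge N$ everywhere. Hence $Z'\ge Z$ by \eqref{eq:psi}. If $P_i\le t$, then $N'(t)=N(t)$ and $N'\ge N-1$ everywhere. Hence $Z'\ge e^{-\theta}Z$. In both cases
\[
q_i(t)\le(e^\theta-1)\frac{e^{\theta s(t)}}{Z}=\frac{a\kappa}{m}\,\psi(t).
\]

A $p$-value above $\alpha$ is never selected. By independence, the left side of \eqref{eq:keyint} therefore equals $\E\int_0^\alpha\varphi(t)f_i(t)q_i(t)\,dt$. For each $P$, inequality \eqref{eq:key} holds at all but finitely many $t$. This gives \eqref{eq:keyint}.
\end{proof}

\subsection{A block configuration}\label{sec:block}

The following configuration is used twice. Fix $a\in(0,\alpha]$ and an integer $\nu\ge1$. Put $b=\lceil\nu/a\rceil$ and $B=\lfloor m/b\rfloor$, and use the coordinate $u=mt/a$. For each $j=1,\dots,B$:
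\begin{itemize}
\item place $\nu$ null $p$-values independently and uniformly on $(j-1)b<u<jb$;
\item place $b-\nu$ non-null $p$-values at $u=jb$.
\end{itemize}
Different blocks are independent. The remaining $m-Bb$ hypotheses are non-null, with $p$-value equal to one.

All blocks lie in $t\le a$. On each block the null densities sum to $\nu m/(ab)\le m$, so the configuration belongs to $\Cm$. Each block has length $b$ and contains exactly $b$ points. Hence $s=0$ at $u=0,b,\dots,Bb$, almost surely.

\subsection{Proof of Proposition \ref{prop:control}}

\begin{proof}
Apply \eqref{eq:keyint} with $\varphi=1$, sum over $i\in\Hz$, and use (C2):
\[
\bFDR\le a\kappa\int_0^\alpha\frac1m\sum_{i\in\Hz}f_i(t)\,\E\psi(t)\,dt
\le a\kappa\,\E\int_0^\infty\psi(t)\,dt=a\kappa .
\]

For sharpness, assume $a\kappa<1$ and take the configuration of Section~\ref{sec:block}. Let $Z_j$ be the contribution of block $j$ to the integral defining $Z$. Let $V_j$ be the sum of $c_ke^{\theta s_k}$ over the nulls in block $j$. The part of the integral beyond the last block equals one, so
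\[
\bFDR=\E\left[\frac{\sum_{j\le B}V_j}{1+\sum_{j\le B}Z_j}\right].
\]
Since $s$ returns to zero at the end of each block, the pairs $(V_j,Z_j)$ are i.i.d.\ and bounded, with a law that does not depend on $m$. The ratio lies in $[0,1]$. By the law of large numbers and bounded convergence, the bFDR tends to $\E V_1/\E Z_1$ as $m\to\infty$ with $\nu$ fixed.

Write $x(u)=1+(e^\theta-1)u/b$. The binomial generating function gives
\[
\E Z_1=\theta\int_0^be^{-\theta u}x(u)^\nu\,du,\qquad
\E V_1=\frac\nu b\,(e^\theta-1)\int_0^be^{-\theta u}x(u)^{\nu-1}\,du .
\]
Now let $\nu\to\infty$. Then $\nu/b\le a$ and $\nu/b\to a$. Both integrands are therefore bounded by the integrable function $e^{-\theta(1-a\kappa)u}$, and they converge to it pointwise. Hence $\E V_1/\E Z_1\to a(e^\theta-1)/\theta=a\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:perm}}

\begin{proof}
Condition on the data of the non-null units and on the orbit $\mathcal G_iD_i$ of each null unit. All the $Q_i$, and hence $\bar Q$, are then fixed. By independence and invariance, the null statistics are conditionally independent with $X_i\sim Q_i$. Each $P_i$ is now a fixed function of $(X_i,U_i)$, so (C1) holds conditionally.

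The atoms $x$ of $\bar Q$ correspond to disjoint intervals
\[
I_x=\big(\bar Q((x,\infty)),\ \bar Q([x,\infty))\big)
\]
of length $\bar Q(\{x\})$. Given $X_i=x$, the $p$-value $P_i$ is uniform on $I_x$. Thus a null $P_i$ has conditional density $Q_i(\{x\})/\bar Q(\{x\})$ on $I_x$. These densities sum to at most $m$, which is (C2). Apply Proposition~\ref{prop:control} conditionally and take expectations.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rate}}

In this section $\theta=m^{-1/3}$ and $m$ is large. The letter $C$ denotes finite constants that depend only on $f$ and $\alpha$ and may change from line to line.

By (M), we can fix $r>0$ such that $J=[\tau-r,\tau+r]\subset(0,\alpha)$ and
\begin{equation}\label{eq:local}
|f(t)-1/\alpha|\le C|t-\tau|,\qquad f(t)\ge\tfrac12(1+1/\alpha),\qquad t\in J.
\end{equation}
There is also $\beta>0$ such that, for all $t\in[0,1]$,
\begin{equation}\label{eq:curv}
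\beta(t-\tau)^2\le G(\tau)-G(t)\le C(t-\tau)^2,\qquad |F(t)-F(\tau)|\le C|t-\tau|.
\end{equation}
Near $\tau$, these bounds follow from $G'(t)=f'(\tau)(t-\tau)+o(|t-\tau|)$. Away from $\tau$, they follow because $F$ is bounded and $G$ is concave and continuous with unique maximizer $\tau$. By \eqref{eq:curv}, it suffices to prove both parts with $\E_f(T-\tau)^2$ in place of $\mathcal R_m$.

\begin{proof}[Proof of part (a)]
Here $1/a=\kappa/\alpha$ and $1\le\kappa\le2$. We first show that, for $t,v\in[0,\alpha]$,
\begin{equation}\label{eq:mgf}
\E e^{\theta\{s(t)-s(v)\}}\le\exp\Big\{\theta m\kappa\big[G(t)-G(v)+\theta|F(t)-F(v)|\big]\Big\}.
\end{equation}
Put $\Delta=|F(t)-F(v)|$. The variable $|N(t)-N(v)|$ is binomial with parameters $m$ and $\Delta$. If $t\ge v$, then
\[
\E e^{\theta\{N(t)-N(v)\}}\le e^{m(e^\theta-1)\Delta}=e^{\theta m\kappa\Delta}.
\]
If $t<v$, then $1-e^{-\theta}=\theta\kappa e^{-\theta}\ge\theta\kappa(1-\theta)$, and so
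\[
\E e^{\theta\{N(t)-N(v)\}}\le e^{-m(1-e^{-\theta})\Delta}\le e^{-\theta m\kappa(1-\theta)\Delta}.
\]
Multiplying by $e^{-\theta m\kappa(t-v)/\alpha}$ gives \eqref{eq:mgf} in both cases.

For large $m$ we have $[\tau,\tau+\theta]\subset J$. Restrict the normalizing integral of $\psi$ to this interval and apply Jensen's inequality to $x\mapsto1/x$:
\[
\psi(t)\le\frac{e^{\theta s(t)}}{\int_\tau^{\tau+\theta}e^{\theta s(v)}\,dv}
\le\frac1{\theta^2}\int_\tau^{\tau+\theta}e^{\theta\{s(t)-s(v)\}}\,dv .
\]
Let $y=|t-\tau|/\theta$ and $v\in[\tau,\tau+\theta]$. Since $\theta m=\theta^{-2}$, the bounds \eqref{eq:curv} show that the exponent in \eqref{eq:mgf} is at most
\[
-\beta y^2+C(y+1)\le C-\beta y^2/2.
\]
Therefore
\begin{equation}\label{eq:gauss}
\E\psi(t)\le\frac C\theta\exp\Big\{-\frac{\beta(t-\tau)^2}{2\theta^2}\Big\},\qquad t\in[0,\alpha].
\end{equation}

Under (M), inequality \eqref{eq:keyint} applies to every $i$, with $f_i=f$ and $a\kappa=\alpha$. Also $\pi_0=1/Z\le\psi(0)$, because $\theta m/a\ge1$ and $s(0)\ge0$. Hence
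\[
\E_f(T-\tau)^2\le\alpha\int_0^\alpha(t-\tau)^2f(t)\,\E\psi(t)\,dt+\tau^2\,\E\psi(0).
\]
On $J$ the density $f$ is bounded, so by \eqref{eq:gauss} that part of the integral is at most $C\theta^2$. Since $f$ integrates to one, the rest of the integral and the last term total at most
\[
C\theta^{-1}\exp\{-\beta r^2/(2\theta^2)\}=o(\theta^2).
\]
Thus $\E_f(T-\tau)^2\le Cm^{-2/3}$.
\end{proof}

\begin{proof}[Proof of part (b)]
We compare $f$ with a nearby density under which stopping close to $\tau$ is too liberal. The final change of measure is of the type used in constrained risk inequalities \citep{BL}. Define
\[
g(t)=f(t)-\theta\,\ind\{|t-\tau|\le\theta\}+\theta\,\ind\{\theta<|t-\tau|\le2\theta\}.
\]
For large $m$ we have $2\theta<r$. By \eqref{eq:local}, $g$ is then a probability density with $g\ge1$ on $J$, and $g=f$ outside $J$. Moreover,
\[
\int\frac{(g-f)^2}{f}\le4\theta^3=\frac4m .
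\]
The likelihood ratio $L=\prod_ig(P_i)/f(P_i)$ therefore satisfies $\E_fL^2\le(1+4/m)^m\le e^4$.

Put $\eta=1-\alpha^2\theta/2$ and $\ell(t)=\eta\,\ind\{t\in J\}/g(t)$, with $\ell=0$ outside $J$. Note that $0\le\ell\le1$. We claim that
\begin{equation}\label{eq:ell}
\ell(t)\ge\alpha+\frac{\alpha^2\theta}2-C|t-\tau|,\qquad t\in[0,1].
\end{equation}
On $J$ we have $g(t)\le1/\alpha-\theta+C|t-\tau|$. For $|t-\tau|\le\theta$ this follows directly from \eqref{eq:local}. For $|t-\tau|>\theta$ it follows from \eqref{eq:local} and $\theta\le-\theta+2|t-\tau|$. The tangent inequality $1/x\ge\alpha-\alpha^2(x-1/\alpha)$ now gives
\[
1/g(t)\ge\alpha+\alpha^2\theta-C|t-\tau|,\qquad t\in J.
\]
Since $g\ge1$ on $J$, we have $\ell\ge1/g-(1-\eta)$ there, which proves \eqref{eq:ell} on $J$. Outside $J$, the right side of \eqref{eq:ell} is negative once $C\ge2/r$.

Consider the following two-group model. Draw the $P_i$ independently from $g$. Given $P$, declare each hypothesis $i$ null independently with probability $\ell(P_i)$. The procedure does not observe these labels, and $\ell(0)=0$. The probability that its boundary is null is therefore $\E_g\ell(T)$.

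Now condition on the labels. The $p$-values are independent, and each null is uniform on $J$, because $g\ell=\eta$ on $J$ and $g\ell=0$ elsewhere. The conditional configuration thus belongs to $\Cm$ whenever $|\Hz|\le2rm$. The number $|\Hz|$ is binomial with parameters $m$ and $2r\eta$. By Hoeffding's inequality \citep{Hoeffding},
\[
\Prob(|\Hz|>2rm)\le\varepsilon_m:=\exp\{-2r^2\alpha^4m^{1/3}\}.
\]
Validity over $\Cm$ now gives $\E_g\ell(T)\le\alpha+\varepsilon_m$. Since $\varepsilon_m=o(\theta)$, inequality \eqref{eq:ell} yields, for large $m$,
\[
\E_g|T-\tau|\ge\frac{\alpha^2\theta}{4C}.
\]
Finally, by the Cauchy--Schwarz inequality,
\[
\big(\E_g|T-\tau|\big)^2=\big(\E_f[L\,|T-\tau|]\big)^2\le e^4\,\E_f(T-\tau)^2 .
\]
Hence $\E_f(T-\tau)^2$ is at least a positive constant times $\theta^2=m^{-2/3}$. Neither this constant nor the required size of $m$ depends on the procedure.
\end{proof}

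\subsection{Proof of Proposition \ref{prop:faithful}}

\begin{proof}[Proof of part (a)]
Take the configuration of Section~\ref{sec:block} with $a=\alpha$ and $\nu=\lfloor2h\rfloor+1$. A non-null in block $j$ has rank at most $jb$ and position $u=jb$, so its score is at most zero. A $p$-value equal to one has score at most $m-m/\alpha<0$. Also $S_0=0$. Every index with a positive score therefore corresponds to a null.

Call a block \emph{early} if all its $\nu$ nulls fall in its first $\nu/2$ units of $u$. Since $b\le2\nu/\alpha$, the blocks are early independently, each with probability
\[
\Big(\frac{\nu}{2b}\Big)^\nu\ge\Big(\frac\alpha4\Big)^\nu .
\]
In an early block, the last null has score at least $\nu-\nu/2>h$. If some block is early, then $S^*>h$. Any $h$-faithful procedure must then select an index with $S_K>0$, and so its boundary is null. This event has probability at least $1-\exp\{-B(\alpha/4)^\nu\}$, which is the stated bound.

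If $h\le\rho\log m$, then $B$ is at least of order $m/\log m$, and
\[
(\alpha/4)^\nu\ge(\alpha/4)\,m^{-2\rho\log(4/\alpha)}.
\]
The product diverges when $2\rho\log(4/\alpha)<1$.
\end{proof}

\begin{proof}[Proof of part (b)]
Put $\theta=2(\log m)/h$, so that $\theta\le1$ and $\theta m\ge1$. Draw $K$ from $\mathrm{WSL}(\theta,\alpha)$. If $S_K<S^*-h$, replace $K$ by the SL index. The resulting procedure is $h$-faithful.

A maximizer $k$ of the score has $S_k\ge0$, hence $P_{(k)}\le\alpha$ and $k\le n$. Since $a=\alpha$, Lemma~\ref{lem:mix} gives $Z\ge e^{\theta S^*}$. Given $P$, the probability of a replacement is therefore at most
\[
e^{-\theta h}\sum_{k=0}^nc_k\le\frac{1+\theta m}{m^2}\le\frac{2\theta}{m}\le\theta .
\]
By Proposition~\ref{prop:control},
\[
\bFDR\le\alpha\kappa+\theta\le\alpha+2\theta=\alpha+\frac{4\log m}{h}.\qedhere
\]
\end{proof}

\end{document}
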